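# Two-loop mixed QCD–EW amplitudes for 2ℓ2ν diboson signatures beyond the Sudakov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the two-loop $\mathcal O(\alpha_s\alpha)$ amplitudes for $q\bar q\to W^+W^-$ and $q\bar q\to ZZ$ at high energy. They are the only ingredient of the mixed QCD–electroweak (EW) corrections to these processes that one-loop programs cannot supply. For $ZZ$ and for transverse $W$ pairs the result is complete at leading power and includes the non-logarithmic term, which the Sudakov approximation omits. Each amplitude is the product of the one-loop QCD and EW factors plus a remainder. The remainder consists of a single logarithm, given in closed form, and an explicit combination of published massless amplitudes and self-energies. For longitudinal $W$ pairs we obtain all logarithms, but not the constant.

## 1 Introduction

Final states with two charged leptons and two neutrinos probe $W^+W^-$ and $ZZ$ production up to the TeV scale. There, both QCD and EW corrections reach tens of percent, and terms of relative order $\alpha_s\alpha$ matter.

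Kallweit, Lindert, Pozzorini and Schönherr [1] computed the NLO QCD and NLO EW corrections to $pp\to2\ell2\nu$. They estimated the $\mathcal O(\alpha_s\alpha)$ terms by multiplying the two correction factors, and found effects that can exceed 10% in the tails of distributions. The same strategy was later applied on top of NNLO QCD [2].

The most advanced calculation is that of Buonocore, Garbarino, Kallweit, Lindert and Mai [3], for on-shell $ZZ$ production. Its real–virtual and double-real contributions are exact. Its double-virtual contribution is evaluated in the Sudakov approximation, because the two-loop amplitude is not known. That approximation builds on the one-loop logarithms of [4] and on the effective theory of [5]. It neglects a term that does not vanish at high energy. For $W^+W^-$, which dominates $2\ell2\nu$ production, mixed corrections have been computed in $e^+e^-$ collisions [6], where gluons occur only inside closed quark loops. We know of no corresponding result for quark annihilation.

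This paper goes beyond these results in three respects. First, we determine the non-logarithmic term for $q\bar q\to ZZ$, so that only power corrections are left. Second, we reach the same accuracy for transverse $W$ pairs. Third, we give all mixed logarithms for longitudinal $W$ pairs.

Our starting point is the factorisation theorem of Chiu, Fuhrer, Kelley and Manohar [5], which we use without reproving it. It requires a two-loop amplitude in the unbroken Standard Model. Mixed QCD–QED corrections can often be read off from QCD results by abelianisation [7], but this is insufficient here, because the external bosons interact with the EW boson in the loop. We show that the non-abelian terms are nevertheless fixed by a small set of known amplitudes. The tools are a standard reduction of colour diagrams [8] and the treatment of gluinos as adjoint quarks [9].

Section 2 defines the remainder, Section 3 derives its ingredients, Section 4 presents the results, and Section 5 summarises them. Appendix A contains the colour algebra, and Appendix B treats longitudinal $W$ bosons.

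## 2 Anatomy of the double-virtual corrections

### 2.1 Channels and helicity configurations

In the double-pole approximation, different-flavour $2\ell2\nu$ final states arise from $W^+W^-$ production. Same-flavour final states also arise from $ZZ$ production, and the interference of the two is negligible for the observable distributions studied in [1]. We therefore consider

$$q(p_1)+\bar q(p_2)\to V(p_3)+V(p_4),\qquad q=u,d,s,c,$$

with massless quarks of charge $Q$ and weak isospin $I_3$. In $W^+W^-$ production, boson 3 is the $W^+$ for up-type quarks and the $W^-$ for down-type quarks. With $t=(p_1-p_3)^2$ we define

$$x=-t/s,\qquad y=-u/s=1-x,\qquad X=\ln x+i\pi,\qquad Y=\ln y+i\pi .$$

We work at fixed $x$ and at leading power. That is, we drop terms that vanish like $M/\sqrt s$ up to logarithms, where $M$ is any of $M_W,M_Z,M_H,m_t$.

At leading power the Born amplitude survives in two cases:

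- opposite transverse helicities, $\lambda_3=-\lambda_4=\pm1$, where $W^+W^-$ production requires left-handed quarks;
- two longitudinal $W$ bosons.

In this limit the leptons are collinear to their parent bosons. Leptonic observables then do not depend on the decay azimuths, and different boson helicities do not interfere.

### 2.2 The non-factorisable remainder

Let $\mathcal M^{(m,n)}$ be the correction of relative order $\alpha_s^m\alpha^n$ to a Born helicity amplitude $\mathcal M^{(0)}$. We use on-shell masses and the $G_\mu$ scheme. Gluon and photon infrared poles are removed by multiplicative $\overline{\rm MS}$ subtraction at a scale $\mu$ [10]. For the configurations above, we define the remainder $R$ by

$$\mathcal M^{(1,1)}=\frac{\mathcal M^{(1,0)}\mathcal M^{(0,1)}}{\mathcal M^{(0)}}+R\,\mathcal M^{(0)} .\tag{2.1}$$

The double-virtual contribution of such a configuration is then

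$$2\,{\rm Re}\big[\mathcal M^{(1,1)}\mathcal M^{(0)*}+\mathcal M^{(1,0)}\mathcal M^{(0,1)*}\big]=|\mathcal M^{(0)}|^2\big[\delta_{\rm QCD}\,\delta_{\rm EW}+2\,{\rm Re}\,R\big],\tag{2.2}$$

where $\delta_{\rm QCD}=2\,{\rm Re}(\mathcal M^{(1,0)}/\mathcal M^{(0)})$, and likewise for $\delta_{\rm EW}$. Thus $2\,{\rm Re}\,R$ is the error of the multiplicative combination for the virtual corrections to one helicity configuration. All other configurations contribute at leading power only through products of one-loop amplitudes, which are known exactly.

### 2.3 Hard and low-scale contributions

The theorem of [5] states that, at leading power,

$$\mathcal M=D(\mu)\,H(\mu).\tag{2.3}$$

Here $H$ is the minimally subtracted amplitude of the massless, unbroken SU(3)×SU(2)×U(1) theory. The matrix $D$ acts on its gauge indices and contains all masses. It is the product of a soft function and one process-independent collinear function per leg. We include in $D$ the conversion to $G_\mu$-scheme couplings.

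Pure gluon loops in $D$ are scaleless, so $D^{(1,0)}=0$. With couplings absorbed into the generators $\mathbf T_i$, the one-loop EW term is [5]

$$D^{(0,1)}=D_{\rm diag}+\frac{2\,\Sigma}{16\pi^2}\ln\frac{\mu^2}{M_W^2},\qquad \Sigma=X(\mathbf T_1\!\cdot\!\mathbf T_3+\mathbf T_2\!\cdot\!\mathbf T_4)+Y(\mathbf T_1\!\cdot\!\mathbf T_4+\mathbf T_2\!\cdot\!\mathbf T_3).\tag{2.4}$$

The operator $\Sigma$ contains the SU(2) generators and accounts for soft $W$ exchange. The term $D_{\rm diag}$ is diagonal in the mass basis, apart from $\gamma$–$Z$ mixing on neutral legs. Since $\gamma Z$ and $ZZ$ final states have the same relative QCD correction, $D_{\rm diag}$ cancels in $R$. Inserting (2.3) into (2.1) gives

$$R=\frac{D^{(1,1)}H^{(0)}}{H^{(0)}}+\left[\frac{H^{(1,1)}}{H^{(0)}}-\frac{H^{(1,0)}H^{(0,1)}}{(H^{(0)})^2}\right]+\frac{2\ln(\mu^2/M_W^2)}{16\pi^2}\left[\frac{\Sigma H^{(1,0)}}{H^{(0)}}-\frac{H^{(1,0)}\,\Sigma H^{(0)}}{(H^{(0)})^2}\right].\tag{2.5}$$

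Every amplitude in (2.5) is projected onto the physical external states after the operators have acted. It remains to find $H^{(1,1)}$ and $D^{(1,1)}$.

## 3 Technical ingredients

This section concerns opposite transverse helicities. We use

$$\bar\alpha_s=\frac{C_F\alpha_s}{4\pi},\qquad \bar\alpha_w=\frac{g^2}{16\pi^2},\qquad c_W=2I_3^2,\qquad c_Z=\frac{(I_3-s_w^2Q)^2}{c_w^2},\qquad c_q=c_W+c_Z+s_w^2Q^2 .$$

The EW Casimir operator of the quark is $g^2c_q$.

### 3.1 Closed matter loops

In the centre-of-mass frame, the polarisation vectors of two bosons with opposite helicities are both proportional to one vector $\varepsilon$. It satisfies $\varepsilon^2=\varepsilon\cdot p_3=\varepsilon\cdot p_4=0$. Hence no Lorentz vector, even or odd under parity, can be built from $p_3$, $p_4$ and two factors of $\varepsilon$. Physically, a single vector boson cannot supply $|J_z|=2$. Every diagram in which the two bosons emerge from one $s$-channel propagator therefore vanishes.

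Now take a diagram for $H^{(1,1)}$ with a closed loop of fermions or of the Higgs doublet. By colour conservation, both ends of its gluon lie on the same quark line. Removing the gluon leaves a one-loop diagram whose only loop is the matter loop. That loop either is a scaleless external self-energy or sits in an $s$-channel diagram. Both cases vanish, and restoring the gluon does not change this.

Matter loops thus enter only through counterterms and self-energies associated with the external bosons. We assign these to $D$. The rest of $H$ is built from the open quark line, gauge bosons and ghosts. For fixed quark helicity, it is the amplitude of a vector-like gauge theory with the generators of that helicity.

### 3.2 Decomposition for a general gauge group

Consider any product of simple and abelian gauge groups, with couplings absorbed into $T^a$ and $f^{abc}$. Let $a$ and $b$ be the indices of bosons 3 and 4, and define

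$$O_t=T^bT^a,\quad O_u=T^aT^b,\quad S=\tfrac12(O_t+O_u),\quad K=\tfrac12(O_t-O_u),\quad B=\tfrac12f^{ace}f^{bde}\{T^c,T^d\}.$$

With $(F^c)_{ab}=-if^{cab}$ and $\Omega=F^c\otimes T^c$, we also need

$$G=\tfrac12\big[(\Omega^3)^{ab}-(\Omega^3)^{ba}\big].$$

Let $C_A^c$ be the adjoint Casimir of the factor group to which $c$ belongs. There are two relevant Casimir operators of the quark:

$$C=\sum_cT^cT^c,\qquad C'=\sum_cC_A^c\,T^cT^c .$$

For the polarisations of Section 3.1, the $t$- and $u$-channel Born diagrams have the same numerator. Hence

$$H^{(0)}=\mathcal A_0\,(yO_t+xO_u),\tag{3.1}$$

where $\mathcal A_0$ is the Born amplitude for $q\bar q\to\gamma\gamma$ with unit charge. Appendix A.1 shows that the coefficients of $\mathcal A_0/(16\pi^2)^n$ at $n=1,2$ loops have the form

$$H_1=C\,(h^S_FS+h^K_FK)+(h^S_3C_A^a+h^S_4C_A^b)\,S+h^K_AC_AK+h^BB,\tag{3.2}$$

$$\begin{aligned}H_2={}&C^2(h^S_{FF}S+h^K_{FF}K)+C'(h^S_{F'}S+h^K_{F'}K)\\&+C\big[(h^S_{F3}C_A^a+h^S_{F4}C_A^b)\,S+h^K_{FA}C_AK+h^B_FB\big]+h^GG+H_{\rm rest}.\end{aligned}\tag{3.3}$$

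The functions $h$ depend on the kinematics and helicities, but not on the group or the representation. The term $H_{\rm rest}$ contains neither $C$ nor $C'$.

For EW indices $a,b$, the strong coupling occurs only in $C=g_s^2C_F+g^2c_q$ and in $C'$. The latter is a sum over factor groups and has no mixed term. The mixed amplitude is therefore

$$H^{(1,1)}=\frac{\bar\alpha_s\mathcal A_0}{16\pi^2}\Big[2g^2c_q(h^S_{FF}S+h^K_{FF}K)+(h^S_{F3}C_A^a+h^S_{F4}C_A^b)\,S+h^K_{FA}C_AK+h^B_FB\Big].\tag{3.4}$$

Only the sums $h^S_A=h^S_3+h^S_4$ and $h^S_{FA}=h^S_{F3}+h^S_{F4}$ will be needed.

Equation (3.3) shows why abelianisation fails. In QCD, the three terms $C'K$, $CC_AK$ and $G$ all contribute to $C_FC_AK$, but only the second survives in (3.4).

### 3.3 Coefficients from known amplitudes

We separate these terms with the following two-loop helicity amplitudes:

- $q\bar q\to\gamma\gamma$, $g\gamma$, $\gamma g$ and $gg$ in massless QCD [9, 11];
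- the QCD amplitude for $q\bar q\to W^+W^-$ [12] in the limit $M_W\to0$, which by (2.3) is the corresponding massless amplitude;
- gluino annihilation into two gluons in $\mathcal N=1$ super-Yang–Mills theory [9, 13].

Each is taken with the helicities under consideration and with minimal subtraction. Results published with Catani's subtraction are first converted, as in [14]. We drop closed quark loops, divide by $\mathcal A_0$ and the Born couplings, and expand in $\alpha_s/4\pi$. The $g\gamma$ and $\gamma g$ amplitudes are also stripped of their colour generator. The $W^+W^-$ amplitude is instead normalised to its own Born term.

For a process $P$, we write $[P]_F$ and $[P]_A$ for the one-loop coefficients of $C_F$ and $C_A$. We write $[P]_{FF}$ and $[P]_{FA}$ for the two-loop coefficients of $C_F^2$ and $C_FC_A$.

The $gg$ amplitude is decomposed into $S$, $K$ and $\delta^{ab}$, with ${\rm Tr}\,T^aT^b=\delta^{ab}/2$. A superscript $K$ selects the coefficient of $K$. The coefficient of $\delta^{ab}$ is $[gg]^\delta_0$ at one loop and $C_F[gg]^\delta_F+C_A[gg]^\delta_A$ at two loops.

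From the two-loop gluino amplitude we need only the double-trace terms

$$N\big(d_t\,\delta^{a_1a_3}\delta^{a_2a_4}+d_u\,\delta^{a_1a_4}\delta^{a_2a_3}\big).$$

We now evaluate (3.2) and (3.3) for each process.

**Photons.** If one external boson is a photon, then $K=B=G=0$ and the adjoint Casimir of that leg vanishes. This gives

$$\begin{gathered}h^S_F=[\gamma\gamma]_F,\qquad h^S_{FF}=[\gamma\gamma]_{FF},\qquad h^S_{F'}=[\gamma\gamma]_{FA},\\ h^S_A=[g\gamma]_A+[\gamma g]_A,\qquad h^S_{FA}=[g\gamma]_{FA}+[\gamma g]_{FA}-2[\gamma\gamma]_{FA}.\end{gathered}\tag{3.5}$$

**$W$ pairs in QCD.** Here $O_u=0$, so $S=K$, and only the terms in $C$, $C^2$ and $C'$ contribute. Hence

$$h^S_{FF}+h^K_{FF}=2y\,[WW]_{FF},\qquad h^S_{F'}+h^K_{F'}=2y\,[WW]_{FA}.\tag{3.6}$$

**Gluons.** In the fundamental representation, Appendix A.2 gives

$$B=\tfrac12C_AS+\tfrac14\delta^{ab},\qquad G=\big(\tfrac34C_A^2-C_FC_A\big)K .$$

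It also shows that $H_{\rm rest}$ does not affect $[gg]^K_{FA}$ or $[gg]^\delta_F$. Hence

$$h^B=4[gg]^\delta_0,\quad h^B_F=4[gg]^\delta_F,\quad h^K_A=[gg]^K_A,\quad h^K_{FA}+h^K_{F'}-h^G=[gg]^K_{FA}.\tag{3.7}$$

**Gluinos.** In the adjoint representation, $G$ is the only structure whose double-trace terms are antisymmetric in $a$ and $b$. Appendix A.3 gives

$$h^G=\tfrac43\,(d_t-d_u).\tag{3.8}$$

Equations (3.5)–(3.8) determine every combination needed in (3.4).

The logarithmic terms require the one-loop QCD amplitude explicitly. Write $H^{(1,0)}=\bar\alpha_s\mathcal A_0(yf_tO_t+xf_uO_u)$. Then $[WW]_F=f_t$ and $[\gamma\gamma]_F=yf_t+xf_u\equiv f$. From the subleading-colour part of the amplitudes in [15], at $\mu^2=s$,

$$(f_t,f_u)=\begin{cases}\big(f_0+\phi(x),\ f_0+\psi(y)\big),&\lambda_3=2\lambda_q,\\ \big(f_0+\psi(x),\ f_0+\phi(y)\big),&\lambda_3=-2\lambda_q.\end{cases}\tag{3.9}$$

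Here $f_0=7\pi^2/6-8-3i\pi$, and

$$\phi(x)=\frac{X^2+\pi^2}{y^3}+\frac{(2+y)X}{y^2}+\frac1y,\qquad \psi(x)=\frac{X^2+\pi^2}{y}.$$

The functions $\phi(y)$ and $\psi(y)$ follow by exchanging $x\leftrightarrow y$ and $X\leftrightarrow Y$.

### 3.4 Low-scale contributions

The term $D^{(1,1)}$ could arise in three kinds of sector.

**Soft sector.** Colour and EW generators commute. The sum over attachments to the Wilson lines is therefore a product of one-loop factors. The gluon factor is scaleless, so this sector does not contribute.

**Quark-collinear sectors.** These contain one gluon and one EW boson, and hence no triple-boson vertex. The photon gives a scaleless integral. Each massive boson $V$ acts as an abelian boson of squared charge $g^2c_V$. The result can thus be taken from the form factor in a U(1)×U(1) model with one massless and one massive boson.

In units of $\bar\alpha_s\bar\alpha_wc_V$, the non-factorisable part of that form factor at momentum transfer $q^2$ is, by eq. (6) of [16],

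$$\gamma_m\ln\frac{-q^2}{M_V^2}-2+\frac{20}{3}\pi^2-84\zeta_3+\frac{7}{45}\pi^4,\qquad \gamma_m=3-4\pi^2+48\zeta_3 .\tag{3.10}$$

We must subtract its hard part. With $L=\ln(-q^2/\mu^2)$, the $C_F$ and $C_F^2$ coefficients of the massless form factor are [17]

$$\begin{aligned}F_1&=-L^2+3L-8+\tfrac{\pi^2}{6},\\ F_2&=\tfrac12L^4-3L^3+\big(\tfrac{25}{2}-\tfrac{\pi^2}{6}\big)L^2+\big(24\zeta_3-\tfrac{45}{2}-\tfrac{3\pi^2}{2}\big)L+\tfrac{255}{8}+\tfrac{7\pi^2}{2}-\tfrac{83\pi^4}{360}-30\zeta_3 .\end{aligned}$$

The non-factorisable hard part is therefore

$$2F_2-F_1^2=\gamma_mL-\frac14+\frac{29}{3}\pi^2-60\zeta_3-\frac{22}{45}\pi^4 .\tag{3.11}$$

The dependence on $q^2$ cancels between (3.10) and (3.11), as it must in the absence of a soft contribution. The two quark legs together contribute $\bar\alpha_s\bar\alpha_wU_q$ to $D^{(1,1)}$, where

$$U_q=\sum_{V=W,Z}c_V\Big[\gamma_m\ln\frac{\mu^2}{M_V^2}+k\Big],\qquad k=-\frac74-3\pi^2-24\zeta_3+\frac{29}{45}\pi^4\simeq2.57 .\tag{3.12}$$

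**Boson-collinear sectors.** The bosons carry no colour, so the gluon must lie inside a quark loop. At this order that loop is a self-energy. Combining the pole residues with the bare Born couplings, expressed through $G_\mu$, gives a relative correction $\delta_{VV}$.

Let $\Pi$ denote the $\mathcal O(\alpha_s\alpha)$ transverse self-energies, with propagators $1/(p^2-M_0^2+\Pi)$ and the sign conventions of [18]. They are known with full top-mass dependence [19]. For the $W$ boson,

$$\frac{G_\mu}{\sqrt2}=\frac{g_0^2}{8\,[M_{W,0}^2-\Pi_W(0)]},\qquad M_{W,0}^2=M_W^2+\Pi_W(M_W^2),$$

and the residue is $1-\Pi_W'(M_W^2)$. Hence

$$\delta_{WW}=\frac{\Pi_W(M_W^2)-\Pi_W(0)}{M_W^2}-\Pi'_W(M_W^2).\tag{3.13}$$

The same steps for the $Z$ coupling, including $\gamma$–$Z$ mixing, give

$$\begin{aligned}\delta_{ZZ}&=\frac{\Pi_Z(M_Z^2)}{M_Z^2}-\frac{\Pi_W(0)}{M_W^2}-\Pi_Z'(M_Z^2)-\frac{2Q\,\delta s^2}{I_3-s_w^2Q},\\ \delta s^2&=c_w^2\Big[\frac{\Pi_Z(M_Z^2)}{M_Z^2}-\frac{\Pi_W(M_W^2)}{M_W^2}\Big]-s_wc_w\frac{\Pi_{\gamma Z}(M_Z^2)}{M_Z^2}.\end{aligned}\tag{3.14}$$

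These are finite constants, familiar from the effective couplings in $W$ and $Z$ decays. Altogether, $D^{(1,1)}$ multiplies the Born amplitude by $\bar\alpha_s\bar\alpha_wU_q+\delta_{VV}$.

## 4 Results

We set $\mu^2=s$, so that all bracketed coefficients depend only on $x$ and the helicities.

### 4.1 The different-flavour channel: $W^+W^-$

For transverse $W$ bosons and left-handed quarks,

$$O_t=\frac{g^2}{2},\qquad O_u=0,\qquad S=K=\frac{g^2}{4},\qquad C_A=2g^2,\qquad B=C_AS .$$

Equation (A.3) then gives

$$\Sigma(\alpha O_t+\beta O_u)=\tfrac12g^4\big[\alpha(Y-2X)+\beta X\big].$$

Inserting this and the results of Section 3 into (2.5), we obtain

$$\boxed{\begin{aligned}R_{W_TW_T}=\delta_{WW}+\bar\alpha_s\bar\alpha_w\Big\{&U_q+\frac{2x}{y}X\,(f_u-f_t)\ln\frac{s}{M_W^2}\\&+c_q\big(2[WW]_{FF}-f_t^2\big)+\frac{E_2-f_tE_1}{y}\Big\}.\end{aligned}}\tag{4.1}$$

The combinations $E_1=h^S_A+h^K_A+h^B$ and $E_2=h^S_{FA}+h^K_{FA}+h^B_F$ are

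$$\begin{aligned}E_1&=[g\gamma]_A+[\gamma g]_A+[gg]^K_A+4[gg]^\delta_0,\\ E_2&=[g\gamma]_{FA}+[\gamma g]_{FA}-[\gamma\gamma]_{FA}-2y[WW]_{FA}+[gg]^K_{FA}+4[gg]^\delta_F+\tfrac43(d_t-d_u).\end{aligned}\tag{4.2}$$

Equation (4.1) holds up to power corrections. All double logarithms and all dependence on the Higgs mass reside in the product term of (2.1).

The angular logarithm has a simple origin. Soft $W$ exchange mixes the $t$-channel amplitude with the $u$-channel one, and the two have different QCD corrections.

The effect depends strongly on helicity. At $x=1/2$, eq. (3.9) gives ${\rm Re}[2X(f_u-f_t)]=\pm30.4$ for $\lambda_3=\pm2\lambda_q$. For up quarks, $\gamma_m(c_W+c_Z)\simeq14.0$. At $\sqrt s=2$ TeV and $\alpha_s=0.09$, the logarithmic terms of $2\,{\rm Re}\,R$ are therefore about $+1.5\%$ and $-0.5\%$ for the two helicities.

For longitudinal $W$ bosons, Appendix B gives

$$\begin{aligned}R_{W_LW_L}={}&\bar\alpha_s\bar\alpha_wU_q+\frac{\bar\alpha_s}{16\pi^2}\Bigg\{\frac{9g^4I_3+11g'^4(Q-I_3)}{g^2I_3+g'^2(Q-I_3)}\ln\frac{s}{M_W^2}\\&+9y_t^2\big[L_t^2-(3+2i\pi)L_t\big]\Bigg\}+r_{LL}(x),\end{aligned}\tag{4.3}$$

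where $L_t=\ln(s/m_t^2)$ and $y_t^2=g^2m_t^2/2M_W^2$. Here the product misses a double logarithm. Its source is the QCD running of the top Yukawa coupling, a mechanism contained in [5] and also noted in [3].

We have not determined the $s$-independent term $r_{LL}$. It requires two-loop boxes with external scalars, which the amplitudes of Section 3.3 do not provide. At $x=1/2$, longitudinal pairs account for 14% of the high-energy Born cross section for $u\bar u$ and 10% for $d\bar d$.

### 4.2 The same-flavour channel: $ZZ$

The same-flavour channel receives the $W^+W^-$ contribution above and, in addition, that of $ZZ$ production. Let

$$z=\frac{g}{c_w}(I_3-s_w^2Q),\qquad \rho=\frac{c_w^2I_3}{I_3-s_w^2Q}.$$

Projecting both legs onto the $Z$ boson gives

$$O_t=O_u=S=z^2,\qquad K=0,\qquad C_A^aS=C_A^bS=2g^2\rho z^2,\qquad B=2g^2\rho^2z^2 .$$

By (A.3), the last bracket of (2.5) equals

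$$4\bar\alpha_sg^2\rho^2\big[xf_uX+yf_tY-f\,(xX+yY)\big]=4\bar\alpha_sg^2\rho^2\,xy\,(f_t-f_u)(Y-X).$$

We thus obtain

$$\boxed{\begin{aligned}R_{ZZ}=\delta_{ZZ}+\bar\alpha_s\bar\alpha_w\Big\{&U_q+8\rho^2xy\,(f_t-f_u)(Y-X)\ln\frac{s}{M_W^2}+c_q\big(2[\gamma\gamma]_{FF}-f^2\big)\\&+2\rho\Big([g\gamma]_{FA}+[\gamma g]_{FA}-2[\gamma\gamma]_{FA}-f\big([g\gamma]_A+[\gamma g]_A\big)\Big)\\&+8\rho^2\big([gg]^\delta_F-f\,[gg]^\delta_0\big)\Big\}.\end{aligned}}\tag{4.4}$$

This holds for both quark chiralities, with $\rho=0$ for right-handed quarks. Only transverse $Z$ bosons have a leading-power Born amplitude, so (2.1) and (4.4) give the complete leading-power two-loop contribution to $q\bar q\to ZZ$. The logarithms have the same origin as those included in [3]. The remaining terms of (4.4) lie beyond the logarithmic approximation used there.

The scale dependence provides a check. The QCD amplitude obeys [10]

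$$\frac{dH}{d\ln\mu^2}=-\frac{2\,\Sigma H}{16\pi^2}+\dots,$$

where $\Sigma$ now contains colour generators and the dots do not mix colour structures. By (A.3), the $\delta^{ab}$ component of $\Sigma(\alpha O_t+\beta O_u)$ is $(\beta X+\alpha Y)/2$. It follows that

$$\frac{d}{d\ln\mu^2}\big([gg]^\delta_F-f\,[gg]^\delta_0\big)=-xy\,(f_t-f_u)(Y-X).$$

This cancels the $\mu$ dependence of the soft term, whose logarithm is $\ln(\mu^2/M_W^2)$ at a general scale.

## 5 Summary and conclusions

We have derived the two-loop mixed QCD–EW amplitudes that enter $ZZ$ and transverse $W^+W^-$ production at leading power in the high-energy limit. The results are (2.1), (4.1) and (4.4). They replace the multiplicative estimate of [1] for the double-virtual contribution, and they remove the logarithmic truncation of [3]. For these amplitudes the remaining error vanishes with increasing energy.

No new two-loop integral is needed. For $ZZ$ production the input consists of massless QCD amplitudes, an abelian form factor and known self-energies. For $W$ pairs one also needs the NNLO QCD amplitude and one colour coefficient of the gluino amplitude.

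The constant for longitudinal $W$ pairs remains open. We have not treated initial-state $b$ quarks or photons, nor regions dominated by off-shell bosons or by forward scattering. We have also not evaluated the two-loop functions numerically. Hadronic predictions require combining the present amplitudes with the real-emission contributions, as was done for $ZZ$ production in [3].

## Appendix A Colour algebra

### A.1 Structures through two loops

Resolve each four-boson colour factor into cubic vertices, and delete the quark line. The remainder splits into connected pieces, each of which belongs to one factor of the gauge group.

Commuting two neighbouring generators on the quark line produces a structure constant and removes one attachment. By induction on the number of attachments, every colour factor is a sum of symmetrised products of connected pieces, each symmetrised in its own attachments [8]. The coefficients of this expansion do not depend on the group.

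A piece with $n$ attachments and $\ell$ internal loops has loop order $n-1+\ell$. It vanishes if two of its attachments meet at one cubic vertex. Through two loops, two- and three-point subgraphs reduce to powers of $C_A$ times $\delta^{ab}$ or $f^{abc}$. The surviving pieces are:

| External bosons in the piece | Order 0 | Order 1 | Order 2 |
|---|---|---|---|
| none | – | $C$ | $C'$ |
| one | $T^a$ | $C_A^aT^a$ | $(C_A^a)^2T^a$ |
| both | $K$ | $C_AK,\ B$ | $C_A^2K,\ C_AB,\ B_4,\ G$ |

Here $B_4=\tfrac12{\rm Tr}(F^aF^bF^cF^d)\{T^c,T^d\}$, which is symmetric in $a$ and $b$. The other ordering of the box differs from it by a multiple of $C_AB$.

The only non-vanishing tree with three attachments is $(F^cF^eF^d)_{ab}\,T^{(c}T^eT^{d)}$. It is antisymmetric in $a$ and $b$, and differs from $G$ by a multiple of $C_A^2K$.

The operators $C$ and $C'$ commute with all generators. Multiplying the entries of the table therefore gives (3.2) and (3.3). The term $H_{\rm rest}$ consists of $C_A^2K$, $C_AB$, $B_4$, and $S$ times two adjoint Casimirs.

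Through two loops, ultraviolet and infrared subtractions are built from Casimirs and dipoles with group-independent coefficients [10]. They amount to inserting boson lines into colour diagrams, so the decomposition also holds after subtraction.

### A.2 Fundamental representation

For any representation,

$$\Omega^{ab}=2K,\qquad(\Omega^2)^{ab}=-[T^a,T^c][T^b,T^c]=B-\tfrac12C_AK .$$

In the fundamental representation of SU($N$), the Fierz identity gives $(\Omega^2)^{ab}=\tfrac N2T^aT^b+\tfrac14\delta^{ab}$. Its symmetric part is the expression for $B$ used in Section 3.3.

The eigenvalues of $\Omega$ are $-N/2$ and $\pm1/2$, so

$$\Omega^3=-\tfrac N2\Omega^2+\tfrac14\Omega+\tfrac N8 .$$

Taking the antisymmetric part and using $1=C_A^2-2C_FC_A$ gives

$$G=\big(\tfrac14N^2+\tfrac12\big)K=\big(\tfrac34C_A^2-C_FC_A\big)K .\tag{A.1}$$

The $\delta^{ab}$ components of $C_AB$ and $B_4$ are $N/4$ and $3N/8$. They contribute only to $[gg]^\delta_A$. The only antisymmetric term of $H_{\rm rest}$ is $C_A^2K$, which does not contribute to $[gg]^K_{FA}$.

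### A.3 Adjoint representation

Let $j$ be the index of the incoming gluino 1, and $i$ that of gluino 2. In double-line notation, the operator $\Omega$ mapping $(b,j)$ to $(a,i)$ is

$$2\Omega=P-J,\qquad P=P_1+P_2,\qquad J=J_1+J_2 .$$

The $P_k$ exchange parallel lines, and the $J_k$ contract antiparallel ones. They satisfy

$$P^2=2+2P_1P_2,\qquad P^3=4P,\qquad J^2=NJ+2J_1J_2,\qquad JPJ=2J+2JP_1P_2,$$

and $P_1P_2$ commutes with $J$. The products $PJP$, $PJ^2$ and $J^2P$ put an external generator in a trace of its own and vanish. Hence

$$8\,\Omega^3=4P-(N^2+2)J-2JP_1P_2-6NJ_1J_2 .\tag{A.2}$$

As a check, (A.2) gives $-8N^3$ on the singlet and $-N^3$ on the antisymmetric adjoint, as required by $\Omega=-N$ and $\Omega=-N/2$.

The only double trace in (A.2) is $J_1J_2=\delta^{ai}\delta^{bj}$. Thus

$$G=\tfrac38N\big(\delta^{a_1a_3}\delta^{a_2a_4}-\delta^{a_1a_4}\delta^{a_2a_3}\big)+\text{single traces}.$$

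The structure $K$ has no double traces, and all remaining structures are symmetric in $a$ and $b$.

Closed gluino loops cannot produce $G$. They give pieces with $\ell\ge1$, and the reduction of Appendix A.1 never lowers $\ell$. A change of regularisation scheme modifies the subtracted two-loop amplitude only by tree and one-loop colour structures [20], so it does not affect $h^G$ either. This proves (3.8), and it allows the gluino amplitude to be taken in the four-dimensional helicity scheme used in [9].

### A.4 Action of the soft operator

The exchange between legs 1 and 3 acts as $(\mathbf T_1\!\cdot\!\mathbf T_3M)^{ab}=-(F^c)_{aa'}M^{a'b}T^c$. Using $[T^a,T^c]T^c=\tfrac12C_A^aT^a$, we find

$$\mathbf T_1\!\cdot\!\mathbf T_3\,O_t=-\tfrac12C_A^aO_t,\qquad \mathbf T_1\!\cdot\!\mathbf T_3\,O_u=B-\tfrac12C_AK-\tfrac12C_A^aO_u .$$

The other three dipoles follow by symmetry. Altogether,

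$$\Sigma(\alpha O_t+\beta O_u)=-\tfrac12(C_A^a+C_A^b)(X+Y)(\alpha O_t+\beta O_u)+\beta X(2B-C_AK)+\alpha Y(2B+C_AK).\tag{A.3}$$

These relations also test (3.7) and (3.8). The colour factor $(\mathbf T_1\!\cdot\!\mathbf T_3)^2O_u$ contains no quark Casimir, so it must have $h^K_{FA}=h^K_{F'}=0$. In the fundamental representation it equals $-K/2$, which gives $[gg]^K_{FA}=1$. In the adjoint representation it is the ladder (A.2) in the $t$ channel, which gives $d_t=-3/4$ and $d_u=0$, and hence $h^G=-1$. The sum $[gg]^K_{FA}+h^G$ vanishes, as it should.

## Appendix B Longitudinal $W$ bosons

By the equivalence theorem, $H$ is now the amplitude for $q\bar q\to\phi^+\phi^-$. Its Born term is an $s$-channel exchange proportional to $g^2I_3+g'^2(Q-I_3)$. The one-loop QCD correction is the same quark form factor for all SU(2) components, so the last bracket of (2.5) vanishes.

The soft sector has no mixed term, and the quark legs contribute $U_q$ as before. All further logarithms arise when the couplings and the Goldstone legs are evolved from the weak scale to $\sqrt s$.

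**Gauge couplings.** The mixed terms of the beta functions are [21]

$$\frac{d\ln g^2}{d\ln\mu^2}\supset\frac{9\bar\alpha_sg^2}{16\pi^2},\qquad\frac{d\ln g'^2}{d\ln\mu^2}\supset\frac{11\bar\alpha_sg'^2}{16\pi^2}.$$

Applied to the Born couplings, they give the first term in braces in (4.3).

**Goldstone legs.** A gluon can enter these collinear sectors only through the quark-loop self-energy. The two legs therefore give the factor $\exp(-\int_{m_t^2}^s\gamma_\phi\,d\ln\mu^2)$. The Yukawa part of the field anomalous dimension [21] and the running coupling are

$$\gamma_\phi=\frac{y_t^2(\mu)}{16\pi^2}(3+15\bar\alpha_s),\qquad y_t^2(\mu)=y_t^2\Big[1-\bar\alpha_s\Big(8+6\ln\frac{\mu^2}{m_t^2}\Big)\Big].$$

In units of $\bar\alpha_sy_t^2/16\pi^2$, this contributes $9L_t^2+9L_t$.

**Hard Yukawa correction.** The one-loop hard function contains the massless top–bottom triangle in the $V^*\phi\phi$ vertex. Let $D_0=k^2$, $D_3=(k+p_3)^2$ and $D_4=(k-p_4)^2$ be its denominators, and project the vertex onto $p_3-p_4$. Up to scaleless terms, the integrand is proportional to $(D_0+s)/(D_3D_4)$. Under the integral $D_0\to-s/2$, so the vertex is proportional to the scalar bubble.

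The normalisation is fixed by $\gamma_\phi$, and the subtracted correction is

$$\frac{3y_t^2(\mu)}{16\pi^2}\Big[2-\ln\frac{-s-i0}{\mu^2}\Big].$$

At $\mu^2=s$, the running of $y_t$ adds $-18(2+i\pi)L_t$ in the same units. The two Yukawa contributions sum to $9[L_t^2-(3+2i\pi)L_t]$, which completes (4.3).
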